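\documentclass[envcountsame]{llncs}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ce}{\mathcal{C}_\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Enc}{\mathcal{E}}
\newcommand{\UR}{\mathit{UR}}
\newcommand{\FR}{\mathit{FR}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Core}{\mathit{Core}}
\newcommand{\TCap}{\mathit{TCap}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\fil}{\overline{\pi}}
\newcommand{\mini}{\mathsf{m}}
\newcommand{\arb}{\mathsf{a}}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\desc}{\rightarrowtail}
\newcommand{\link}{\leadsto}
\newcommand{\aux}{\Rightarrow}
\newcommand{\parag}[1]{\paragraph{\textbf{#1}}}

\title{Formative Rules without Left-Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
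\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \emph{formative rules} of Fuhs and Kop reduce the number of rules
that a reduction pair has to orient in a termination proof, but the
method gives up when it meets a non-left-linear rule. We lift this
restriction for all reduction pairs with a least element, and show that
this condition is exactly what is needed. We also prove that usable and
formative rules may be alternated up to a fixed point, that sorts may be
inferred even for full termination, and that minimality of chains can be
retained.
\end{abstract}

\section{Introduction}

Formative rules were introduced by Kop and van Raamsdonk~\cite{KR12} for
higher-order rewriting, and brought into the first-order dependency pair
(DP) framework by Fuhs and Kop~\cite{FK14}. The \emph{usable}
rules~\cite{AG00,GTSF06,HM07} are those which the right-hand side of a
dependency pair may call. The \emph{formative} rules are those which may
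help to build a left-hand side. The main processor of~\cite{FK14} says
that a reduction pair only has to orient the formative rules among the
usable rules.

This result has three limitations. First, its proof postpones rewrite
steps, which cannot be done for a step that serves to make two subterms
equal. A single non-linear left-hand side therefore makes every rule
formative. This case is left as future work in~\cite{FK14}, and the later
higher-order framework~\cite{FK19} has the same restriction. Second,
postponement destroys minimality, on which usable rules depend, so the
two techniques are applied once and in a fixed order. Third, it takes
sorts to exclude collapsing rules, and inferring sorts is justified
in~\cite{FK14} only by way of innermost termination.

In this paper we remove all three limitations. Rather than postponing an
unnecessary step, we throw its redex away, using the rules
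\[
\D=\{f(x_1,\ldots,x_n)\to\bot \mid f \text{ a function symbol}\}.
\]
These are to formative rules what the projection rules $\Ce$ are to
usable rules, and the standard reduction pairs orient them at no cost. We
obtain the following.
\begin{itemize}
\item It suffices to orient $\Ce$, $\D$ and the \emph{core} of a DP
  problem (Theorem~\ref{thm:main}). The core is what remains after
  repeatedly taking usable rules, inferring sorts and taking formative
  rules, with no regard to linearity. If the pairs and the core are
  left-linear, $\D$ can be omitted.
\item The use of $\D$ is optimal: whenever finiteness of a DP problem
  follows from its formative rules alone, it can be shown by orienting
  these rules and $\D$ (Theorem~\ref{thm:optimal}).
\item Deleting the non-formative rules and adding $\D$ preserves
  minimality if the formative rules are left-linear. Without that
  condition no fixed set can take the place of $\D$, but a set depending
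  on the rules can (Theorems~\ref{thm:keepmin}--\ref{thm:shadow}).
\end{itemize}

Section~\ref{sec:prelim} recalls the necessary background.
Section~\ref{sec:active} identifies the steps of a chain that matter, and
Section~\ref{sec:core} approximates their rules by the core. The main
processor and its optimality follow in Section~\ref{sec:procs}.
Section~\ref{sec:min} deals with minimality, Section~\ref{sec:inner} with
innermost termination, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We work in the many-sorted setting of~\cite{FK14}, which includes
ordinary term rewriting as the case of one sort. Numbered references
to~\cite{FK14} are to its extended version.

\parag{Many-sorted TRSs}
Terms are built from sorted variables and the symbols of a many-sorted
signature $\Sigma$. We write $t|_p$ for the subterm of $t$ at position
$p$, $\varepsilon$ for the root position, and $q\le p$ if $q$ is a prefix
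of $p$. A \emph{function position} is one that does not hold a variable.
A \emph{rule} $\ell\to r$ consists of two terms of the same sort, where
$\ell$ is not a variable. It is \emph{left-linear} if no variable occurs
twice in $\ell$, and \emph{collapsing} if $r$ is a variable. All variables
of $r$ must occur in $\ell$, except in the filtered rules defined below.
A set of rules is \emph{finitely branching} if each term has finitely
many one-step reducts.

\parag{The Dependency Pair Framework}
Let $\Ps$ and $\R$ be sets of rules. The members of $\Ps$ are called
\emph{pairs}, and as usual they all have the same sort. An infinite
\emph{$(\Ps,\R)$-chain} is a sequence of pairs $\ell_i\to r_i\in\Ps$ and
substitutions $\gamma_i$ with $r_i\gamma_i\to_\R^*\ell_{i+1}\gamma_{i+1}$
for all $i$. It is \emph{minimal} if every $r_i\gamma_i$ is terminating
under $\to_\R$. Writing $\DP(\R)$ for the dependency pairs of $\R$, the
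system $\R$ is non-terminating iff there is an infinite
$(\DP(\R),\R)$-chain, and also iff there is a minimal
one~\cite{AG00,GTSF06,FK14}.

A \emph{DP problem}~\cite{GTS04} is a triple $(\Ps,\R,\phi)$ with
$\phi\in\{\mini,\arb\}$. It is \emph{finite} if there is no infinite
chain (for $\phi=\arb$), or no infinite minimal chain (for $\phi=\mini$).
A \emph{processor} maps DP problems to sets of DP problems, and is
\emph{sound} if its input is finite whenever all its outputs are. A
\emph{reduction pair} $(\succsim,\succ)$ consists of a monotonic, stable
quasi-ordering and a stable, well-founded ordering with
${\succ\cdot\succsim}\subseteq{\succ}$. It \emph{orients} a rule
$\ell\to r$ if $\ell\succsim r$.

An \emph{argument filtering} $\pi$ selects a set $\pi(f)$ of argument
indices for each symbol $f$. The filtered term $\fil(t)$ is given by
$\fil(x)=x$ and $\fil(f(\vec t))=f_\pi(\fil(t_i)\mid i\in\pi(f))$, where
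the arguments keep their order; $\fil$ extends to rules and sets of
rules. The \emph{trivial} filtering selects all arguments, and then
$f_\pi=f$. A position $p$ of $t$ is \emph{regarded} if for every prefix
$qi$ of $p$ we have $i\in\pi(f)$, with $f$ the root of $t|_q$. A
reduction pair \emph{decreases} $\Ps^\succ\subseteq\Ps$ if
$\fil(\ell)\succ\fil(r)$ for $\ell\to r\in\Ps^\succ$, and it orients
$\fil(\Ps\setminus\Ps^\succ)$.

For each sort $\iota$ we use fresh symbols $\bot_\iota$ and
$\sy{c}_\iota$, omitting the subscript from now on. The set $\Ce$
contains the rules $\sy c(x,y)\to x$ and $\sy c(x,y)\to y$ for all sorts.
The set $\D$ contains $g(\vec x)\to\bot$, with distinct variables $\vec
x$, for every symbol $g\neq\bot$ of the signature in use.

\parag{Usable and Formative Rules}
Fix $\Ps$, $\R$ and $\pi$. A \emph{link relation} $\link$ is a relation
on non-variable terms such that
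\begin{itemize}
\item $v\link u$ holds whenever an instance of $v$ reduces to an instance
  of $u$ by $\R$-steps below the root, and
\item $v\link u$ holds only if $v$ and $u$ have the same root symbol.
\end{itemize}
The \emph{basic} link relation just compares root symbols. A finer one
lets $f(\vec v)\link u$ if $f(\TCap(v_1),\ldots,\TCap(v_n))$ unifies with
$u$. Here $\TCap$ works bottom-up, and puts a fresh variable in place of
each variable and of each subterm that unifies with a left-hand side of
$\R$~\cite{GTS05}. All our results hold for any link relation.

\begin{definition}[following \cite{GTSF06,HM07,FK14}]\label{def:urfr}
A \emph{pattern} of a set of rules is a subterm at a regarded function
position of one of its left-hand sides. A \emph{call} is such a subterm
of one of its right-hand sides. For $U\subseteq\R$:
\begin{itemize}
\item $\UR(U)$ is the least set $S$ containing each $\ell\to r\in U$ for
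  which $\Ps\cup S$ has a call $v$ with $v\link\ell$;
\item $\FR(U)$ is the least set $S$ containing each $\ell\to r\in U$ for
  which $\Ps\cup S$ has a pattern $u$ such that $r\link u$, or $r$ is a
  variable of the same sort as $u$.
\end{itemize}
\end{definition}

With the basic link relation, $\UR(\R)$ is the standard set of usable
rules. The definition of $\FR$, however, lacks a clause of~\cite{FK14}:
there, the \emph{basic formative rules} of $\fil(\Ps)$ in $\fil(U)$ are
$\fil(\FR(U))$ only if $\fil(\Ps\cup\FR(U))$ is left-linear, and are all
of $\fil(U)$ otherwise.

More generally, \cite{FK14} calls a reduction to an instance of $\ell$
\emph{$\ell$-formative} in the following cases. If $\ell$ is non-linear,
every reduction qualifies. If $\ell$ is a variable, only the empty one
does. If $\ell=f(\vec l)$ is linear, the reduction consists of an
optional $\ell'$-formative reduction and root step with some rule
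$\ell'\to r'$, and then $l_i$-formative reductions in the arguments of
$f$. A \emph{formative rules approximation} $\Phi$ returns a set
$\Phi(\Ps,\R)\subseteq\R$ containing all rules used in $\ell$-formative
reductions, for the left-hand sides $\ell$ of $\Ps$. The result that we
improve reads as follows.

\begin{theorem}[{\cite[Theorem 19]{FK14}}]\label{thm:old}
Let $U$ be the usable rules together with $\Ce$ if $\phi=\mini$ and $\R$
is finitely branching, and let $U\supseteq\R$ consist of all rules
otherwise. Replacing $(\Ps,\R,\phi)$ by
$(\Ps\setminus\Ps^\succ,\R,\phi)$ is sound if some reduction pair
decreases $\Ps^\succ$ and orients $\Phi(\fil(\Ps),\fil(U))$.
\end{theorem}

\begin{example}\label{ex:run}
We adapt the running example of~\cite{FK14}, giving all its unmarked
symbols the same sort and adding a rule that removes duplicates from a
list. Let
$\Ps=\{\sy{Big}^\sharp(x,\sy{Cons}(y,z))\to
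\sy{Big}^\sharp(\sy{Ack}(x,y),\sy{Upd}(z))\}$, and let $\R$ be:
\[
\begin{array}{rrcl}
1.&\sy{Upd}(\sy{Nil})&\to&\sy{Nil}\\
2.&\sy{Upd}(\sy{Cons}(x,y))&\to&\sy{Cons}(\sy{Rnd}(x),\sy{Upd}(y))\\
3.&\sy{Upd}(\sy{Cons}(x,\sy{Cons}(x,y)))&\to&\sy{Upd}(\sy{Cons}(x,y))\\
4.&\sy{Rnd}(x)&\to&x\\
5.&\sy{Rnd}(\sy S(x))&\to&\sy{Rnd}(x)\\
6.&\sy{Ack}(\sy O,y)&\to&\sy S(y)\\
7.&\sy{Ack}(\sy S(x),\sy O)&\to&\sy{Ack}(x,\sy S(\sy O))\\
8.&\sy{Ack}(\sy S(x),\sy S(y))&\to&\sy{Ack}(x,\sy{Ack}(\sy S(x),y))
\end{array}
\]
Under the trivial filtering all rules are usable. Because of rule 3, all
of them are basic formative rules too.
\end{example}

\section{Active Steps}\label{sec:active}

Fix an infinite $(\Ps,\R)$-chain and discard its first element. Writing
out the reductions between the pairs gives a sequence
$t_0\to t_1\to\cdots$. Step $n$ rewrites $t_n|_{p_n}=\ell_n\sigma_n$ to
$r_n\sigma_n$. It is either an \emph{$\R$-step}, or a \emph{pair step},
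in which case $p_n=\varepsilon$ and $\ell_n\to r_n\in\Ps$. Step $0$ is a
pair step. If the chain is minimal, every $t_n$ is terminating.

We treat two settings at once. The \emph{general setting} applies to
every chain, and there we let $\Cs=\emptyset$. The \emph{minimal setting}
applies if the chain is minimal and $\R$ is finitely branching, and there
we let $\Cs=\Ce$.

An \emph{occurrence} is a pair $(n,p)$ with $p$ a regarded position of
$t_n$. An occurrence $(n,p)$ \emph{descends} to an occurrence $(n+1,p')$,
written $(n,p)\desc(n+1,p')$, if
\begin{itemize}
\item $p_n\not\le p$ and $p'=p$ (\emph{outer} descent), or
\item $p=p_nuw$ and $p'=p_nvw$, where $\ell_n|_u$ and $r_n|_v$ are the
  same variable (\emph{inner} descent).
\end{itemize}
In both cases $t_n|_p$ reduces to $t_{n+1}|_{p'}$ in at most one
$\R$-step, below the root. Note that for a non-left-linear rule,
\emph{every} copy of a variable on the left descends to every copy on the
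right.

\begin{definition}[Active Steps]\label{def:active}
The set $N$ of \emph{demanded} occurrences is the least set such that:
\begin{description}
\item[\rm(N1)] if step $n$ is a pair step or $(n+1,p_n)\in N$, then
  $(n,p_nu)\in N$ for all regarded function positions $u$ of $\ell_n$;
\item[\rm(N2)] if $(n,p)\desc(n+1,p')$ and $(n+1,p')\in N$, then
  $(n,p)\in N$.
\end{description}
In the general setting, the set $K$ of \emph{created} occurrences
contains all occurrences. In the minimal setting it is the least set such
that:
\begin{description}
\item[\rm(K1)] if step $n$ is a pair step or $(n,p_n)\in K$, then
  $(n+1,p_nv)\in K$ for all regarded function positions $v$ of $r_n$;
\item[\rm(K2)] if $(n,p)\desc(n+1,p')$ and $(n,p)\in K$, then
  $(n+1,p')\in K$.
\end{description}
An $\R$-step $n$ is \emph{active} if $(n,p_n)\in K$ and $(n+1,p_n)\in N$.
The set of rules used in active steps is denoted $\Act$.
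\end{definition}

So a step is active if its redex stems from a pair and its result
contributes to a pair. In both settings $K$ satisfies (K1) and (K2).
Demanded occurrences always hold function symbols, and by (N1) the redex
$(n,p_n)$ of an active step lies in $N\cap K$.

\begin{example}\label{ex:nonlin}
Similarly to \cite[Example 9]{FK14}, let
$\Ps_1=\{\sy G^\sharp(\sy g(x,x))\to\sy G^\sharp(\sy g(\sy a,\sy b))\}$
and $\R_1=\{\sy a\to\sy b\}$. There is an infinite minimal chain, which
alternates between $\sy G^\sharp(\sy g(\sy b,\sy b))$ and
$\sy G^\sharp(\sy g(\sy a,\sy b))$. Only occurrences of $\sy G^\sharp$
and $\sy g$ are demanded, so no step is active. We cannot simply leave
out the steps $\sy a\to\sy b$. We can, however, replace them by
$\sy G^\sharp(\sy g(\sy a,\sy b))\to_\D^*\sy G^\sharp(\sy g(\bot,\bot))$.
\end{example}

\begin{lemma}\label{lem:prefix}
If $(n,p)\in N$ and $q\le p$, then $(n,q)\in N$. The same holds for $K$.
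\end{lemma}

\begin{proof}
We use induction on the derivation of $(n,p)\in N$, and the following
observation $(*)$. If step $n$ is a pair step, or $(n+1,q)\in N$ for all
$q\le p_n$, then $N$ contains $(n,q)$ for all $q<p_n$ by (N2), and
$(n,p_nu)$ for all regarded function positions $u$ of $\ell_n$ by (N1).

If $(n,p)$ is obtained by (N1), then $(*)$ applies by the induction
hypothesis and covers all prefixes of $p$. Otherwise
$(n,p)\desc(n+1,p')$, and all prefixes of $p'$ are demanded at time
$n+1$. For an outer descent, each prefix of $p$ descends to itself. For
an inner descent, $(*)$ covers the proper prefixes of $p_nu$, and
$p_nuw'$ descends to $p_nvw'$ for each $w'\le w$.

For $K$ there is nothing to prove in the general setting. In the minimal
setting, exchange the roles of $\ell_n$ and $r_n$ and of the times $n$
and $n+1$.
\qed
\end{proof}

We now encode the terms $t_n$. Subterms that are not demanded become
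$\bot$. A subterm that is demanded but not created becomes a list of all
its reducts, as in the standard proofs for usable
rules~\cite{Gra94,Urb04,GTSF06,HM07}. We write $\aux$ for
$\to^*_{\Cs\cup\D}$. Note that $s\aux\bot$ for every ground term $s$.

Let $T$ be the set of terminating terms in the minimal setting, and
$\emptyset$ in the general setting. For $t\in T$, define the ground term
$\I(t)$ by $\I(x)=\bot$ and
\[
\I(f(\vec t))=\sy c\bigl(f_\pi(\I(t_i)\mid i\in\pi(f)),\
\sy c(\I(s_1),\ldots\sy c(\I(s_k),\bot)\ldots)\bigr),
\]
where $s_1,\ldots,s_k$ are the one-step reducts of $f(\vec t)$. This is
well defined, since reduction together with the proper subterm relation
is well-founded on $T$. We only use the following properties.
\begin{description}
\item[\rm(I0)] $T$ is closed under subterms and reducts, and
  $t_n|_p\in T$ for every occurrence $(n,p)\notin K$.
\item[\rm(I1)] $\I(f(\vec t))\aux f_\pi(\I(t_i)\mid i\in\pi(f))$ for
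  $f(\vec t)\in T$.
\item[\rm(I2)] If $t\in T$ and $t\to_\R s$, then $\I(t)\aux\I(s)$.
\end{description}

A \emph{marking} of a term $t$ is a pair $(A,B)$ of sets of regarded
positions of $t$, such that $t|_w\in T$ for every regarded $w\notin B$.
Writing $A/p=\{w\mid pw\in A\}$, we define the ground term
\[
\Enc(t,A,B)=
\begin{cases}
\bot&\text{if $t$ is a variable or }\varepsilon\notin A,\\
\I(t)&\text{otherwise, if }\varepsilon\notin B,\\
f_\pi(\Enc(t_i,A/i,B/i)\mid i\in\pi(f))&\text{otherwise, where }
t=f(\vec t).
\end{cases}
\]

\begin{lemma}\label{lem:enc}
Let $(A,B)$ and $(A',B')$ be markings of $t$.
\begin{enumerate}
\item If $t\in T$, then $\I(t)\aux\Enc(t,A,B)$.
\item If $A\supseteq A'$ and $B\subseteq B'$, then
  $\Enc(t,A,B)\aux\Enc(t,A',B')$.
\item Let $t=f(\vec t)$ and $s=f_\pi(\Enc(t_i,A/i,B/i)\mid i\in\pi(f))$.
  If $\varepsilon\in A$, then $\Enc(t,A,B)\aux s$. If $\varepsilon\in B$,
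  then $s\aux\Enc(t,A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $t$. The first two cases of $\Enc$ are immediate, and
the third follows from (I1) and the induction hypothesis.

(2) By induction on $t$. If $\Enc(t,A',B')=\bot$ we are done. Otherwise
$t$ is not a variable and $\varepsilon\in A'\subseteq A$. If
$\varepsilon\notin B$, use (1). If $\varepsilon\in B\subseteq B'$, apply
the induction hypothesis to the arguments.

(3) If $\varepsilon\in A\cap B$, the two terms are equal. If
$\varepsilon\in A\setminus B$, use (I1) and (1). If
$\varepsilon\in B\setminus A$, then $\Enc(t,A,B)=\bot$.
\qed
\end{proof}

Let $N_n=\{p\mid(n,p)\in N\}$ and $K_n=\{p\mid(n,p)\in K\}$. By (I0) we
may define $E_n(p)=\Enc(t_n|_p,N_n/p,K_n/p)$ for every occurrence
$(n,p)$. The next lemma shows that encoded terms match the rules we care
about, whether these are left-linear or not.

\begin{lemma}\label{lem:rule}
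If step $n$ is a pair step or active, there is a substitution $\theta_n$
with $E_n(p_n)\aux\fil(\ell_n)\theta_n$ and
$\fil(r_n)\theta_n\aux E_{n+1}(p_n)$.
\end{lemma}

\begin{proof}
For a variable $x$ of $\ell_n$, let $V_x$ be the set of regarded
positions of $x$ in $r_n$, and put
\[
A_x=\bigcup_{v\in V_x}N_{n+1}/p_nv,\qquad
B_x=\bigcap_{v\in V_x}K_{n+1}/p_nv .
\]
If $V_x=\emptyset$, then $B_x$ consists of all regarded positions of
$\sigma_n(x)$. By (I0), $(A_x,B_x)$ is a marking of $\sigma_n(x)$. Let
$\theta_n(x)=\Enc(\sigma_n(x),A_x,B_x)$.

For every regarded position $u$ of $x$ in $\ell_n$, we have
$N_n/p_nu\supseteq A_x$ by (N2) and $K_n/p_nu\subseteq B_x$ by (K2). So
$E_n(p_nu)\aux\theta_n(x)$ by Lemma~\ref{lem:enc}(2). If $u$ is a
regarded function position of $\ell_n$, then $(n,p_nu)\in N$ by (N1), so
the first half of Lemma~\ref{lem:enc}(3) applies there. Induction on
$\ell_n|_u$ now gives $E_n(p_nu)\aux\fil(\ell_n|_u)\theta_n$ for all
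regarded positions $u$ of $\ell_n$.

Dually, $\theta_n(x)\aux E_{n+1}(p_nv)$ for all $v\in V_x$ by
Lemma~\ref{lem:enc}(2). If $v$ is a regarded function position of $r_n$,
then $(n+1,p_nv)\in K$ by (K1), so the second half of
Lemma~\ref{lem:enc}(3) applies. Induction on $r_n|_v$ gives
$\fil(r_n|_v)\theta_n\aux E_{n+1}(p_nv)$ for all regarded positions $v$
of $r_n$. Finally, take $u=v=\varepsilon$.
\qed
\end{proof}

\begin{theorem}\label{thm:sim}
The filtered pairs $\fil(\ell_n)\to\fil(r_n)$ with the substitutions
$\theta_n$, where $n$ ranges over the pair steps, form an infinite
$(\fil(\Ps),\fil(\Act)\cup\Cs\cup\D)$-chain.
\end{theorem}

\begin{proof}
Let $Q=\fil(\Act)\cup\Cs\cup\D$. By Lemma~\ref{lem:rule} it suffices to
show $E_n(\varepsilon)\to_Q^*E_{n+1}(\varepsilon)$ for every $\R$-step
$n$. We prove $E_n(q)\to_Q^*E_{n+1}(q)$ for all regarded $q\le p_n$, by
induction on $|p_n|-|q|$.

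If $(n+1,q)\notin N$, then $E_{n+1}(q)=\bot$ and we are done. So let
$(n+1,q)\in N$. Then also $(n,q)\in N$, by (N1) if $q=p_n$ and by (N2)
otherwise. Three cases remain.
\begin{itemize}
\item If $(n,q)\notin K$, then
  $E_n(q)=\I(t_n|_q)\aux\I(t_{n+1}|_q)\aux E_{n+1}(q)$ by (I2) and
  Lemma~\ref{lem:enc}(1).
\item If $(n,q)\in K$ and $q=p_n$, the step is active, and
  Lemma~\ref{lem:rule} applies.
\item If $(n,q)\in K$ and $q<p_n$, then $(n+1,q)\in K$. Both encodings
  have the same root $f_\pi$, with arguments $E_n(qi)$ and $E_{n+1}(qi)$
  for $i\in\pi(f)$. If $qi\le p_n$, use the induction hypothesis.
  Otherwise $t_n|_{qi}=t_{n+1}|_{qi}$, and outer descents give
  $N_n/qi\supseteq N_{n+1}/qi$ and $K_n/qi\subseteq K_{n+1}/qi$. So
  Lemma~\ref{lem:enc}(2) applies.
\qed
\end{itemize}
\end{proof}

For left-linear rules the $\D$-steps can be removed again. Write
$s\sqsubseteq t$ if $s$ is obtained from $t$ by replacing zero or more
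subterms by $\bot$.

\begin{lemma}\label{lem:lift}
Let $s\sqsubseteq t$. If $s\to_\D s'$, then $s'\sqsubseteq t$. If
$s\to s'$ by a left-linear rule that does not contain $\bot$, then
$t\to t'$ by the same rule at the same position, for some $t'$ with
$s'\sqsubseteq t'$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $s|_p=\ell\theta$. The
function symbols of $\ell$, and those above $p$, are not $\bot$, so they
are present in $t$ too. As $\ell$ is linear, $t|_p=\ell\theta'$ with
$\theta(x)\sqsubseteq\theta'(x)$ for all $x$; on variables outside $\ell$
we let $\theta'$ agree with $\theta$. Hence
$r\theta\sqsubseteq r\theta'$ for the right-hand side $r$.
\qed
\end{proof}

\section{The Core of a DP Problem}\label{sec:core}

The set $\Act$ depends on the chain, so we need a static approximation.
We will show that $\Act$ is a fixed point of both $\UR$ and $\FR$, even
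when the sorts are replaced by finer ones.

\begin{definition}[Typings]
Let $U\subseteq\R$. A \emph{typing} $\tau$ of $U$ gives each filtered
symbol a new sort declaration, over any set of sorts, which we call
\emph{types}. For each $\ell\to r\in\Ps\cup U$ it must be possible to type
the variables so that $\fil(\ell)$ and $\fil(r)$ are well typed and have
the same type. All pairs must get the same type.

The type of a term $f(\vec t)$ is the output type of $f_\pi$. The set
$\FR_\tau(U)$ is defined like $\FR(U)$, except that a collapsing rule
$\ell\to x$ is included when $\Ps\cup\FR_\tau(U)$ has a pattern of the
same type as $\ell$.
\end{definition}

The original sorts form a typing, for which $\FR_\tau=\FR$. A typing only
has to respect the rules in $\Ps\cup U$, and the terms $t_n$ need not be
well typed.

\begin{definition}[Core]\label{def:core}
A set $S\subseteq\R$ is \emph{trim} if $\UR(S)=S$ and $\FR_\tau(S)=S$ for
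every typing $\tau$ of $S$. If $\phi=\mini$ and $\R$ is finitely
branching, the \emph{core} $\Core$ of $(\Ps,\R,\phi)$ with respect to
$\pi$ is the greatest trim set, and $\Cs=\Ce$. Otherwise $\Core=\FR(\R)$
and $\Cs=\emptyset$.
\end{definition}

The operators $\UR$ and $\FR_\tau$ are monotone, and a typing of a set is
a typing of its subsets. Hence any union of trim sets is trim, and the
greatest one exists. For the same reason, a trim set contained in $U$ is
contained in $\UR(U)$, and in $\FR_\tau(U)$ for every typing $\tau$ of
$U$.

For finite $\Ps$ and $\R$ this gives an algorithm. Start with $U=\R$, and
replace $U$ by $\UR(U)$ and by $\FR_\tau(U)$ in turn until nothing
changes. Here $\tau$ is the most general typing of the current $U$, which
identifies two types only if the rules force it to. Any other typing
identifies at least these types and so gives at least as many rules;
thus the result is trim. There are at most $|\R|+1$ rounds, each taking
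polynomial time once $\link$ is known.

\begin{example}\label{ex:runcore}
In Example~\ref{ex:run} there is a typing that separates numbers from
lists. The pair makes rule 2 formative, which in turn makes rule 3
formative. None of their patterns has the type of numbers, so the
collapsing rule 4 stays out. The set $\{2,3\}$ is trim, so it is the
core.
\end{example}

Let us return to the chain of Section~\ref{sec:active}.

\begin{lemma}\label{lem:usable}
In the minimal setting, $\UR(\Act)=\Act$.
\end{lemma}

\begin{proof}
Let $S=\UR(\Act)$. We claim that for $(n,p)\in N\cap K$, some instance of
a call of $\Ps\cup S$ reduces to $t_n|_p$ by steps below the root. This
suffices: if step $n$ is active, the claim for $(n,p_n)$ gives a call $v$
with $v\link\ell_n$, so $\ell_n\to r_n\in S$.

We use induction on $n$. As $K_0=\emptyset$, consider
$(n+1,p')\in N\cap K$. If it is obtained by (K2) from $(n,p)\in K$, then
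$(n,p)\in N$ by (N2), and the induction hypothesis gives the claim. If it
is obtained by (K1), then $t_{n+1}|_{p'}$ is an instance of a call of
$\ell_n\to r_n$. By Lemma~\ref{lem:prefix} we have $(n+1,p_n)\in N$, so
step $n$ is a pair step or active. In the latter case its rule is in $S$,
by the induction hypothesis for $(n,p_n)$.
\qed
\end{proof}

For the formative rules, let $\tau$ be any typing of $\Act$ in the
minimal setting, and the original sorts in the general setting. The
\emph{expected type} $e(n,p)$ of an occurrence is the type of the pairs
if $p=\varepsilon$. If $p=qi$ and $t_n|_q$ has root $f$, it is the input
type of $f_\pi$ that corresponds to argument $i$. An occurrence $(n,p)$
is \emph{exposed} if $(n,q)\in K$ for all $q<p$. By
Lemma~\ref{lem:prefix}, created occurrences are exposed.

\begin{lemma}\label{lem:types}
For all $n$:
\begin{enumerate}
\item If $(n,p)\in N\cap K$, then $t_n|_p$ has type $e(n,p)$.
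\item If step $n$ is a pair step or active, then $\ell_n|_u$ has type
  $e(n,p_nu)$ and $r_n|_v$ has type $e(n+1,p_nv)$, for all regarded
  positions $u$ of $\ell_n$ and $v$ of $r_n$.
\item If $(n,p)$ is exposed and descends to $(n+1,p')\in N$, then
  $(n+1,p')$ is exposed and $e(n,p)=e(n+1,p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the general setting all occurrences are exposed and all terms are well
sorted, so this is clear. In the minimal setting we use induction on $n$.
Item 1 holds for $n=0$, since $K_0=\emptyset$. Assume it for $n$.

\emph{Item 2 for $n$.} The term $\ell_n$ has type $e(n,p_n)$, by
definition for a pair step and by item 1 for an active step. Moreover
$e(n,p_n)=e(n+1,p_n)$, and $r_n$ has the same type as $\ell_n$. For the
other positions, use that the rule is well typed.

\emph{Item 3 for $n$.} An outer descent leaves the symbols above $p$
unchanged, and they stay created by (K2). For an inner descent, let
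$p=p_nuw$ and $p'=p_nvw$. Since $u\neq\varepsilon$, we have
$(n,p_n)\in K$, and Lemma~\ref{lem:prefix} gives $(n+1,p_n)\in N$. So
step $n$ is a pair step or active. The proper prefixes of $p'$ are
created: those of the form $p_nv'$ with $v'<v$ by (K1), and the others by
(K2). If $w\neq\varepsilon$, both expected types are read off from the
same symbol of $\ell_n|_u\sigma_n$. If $w=\varepsilon$, both are the type
of the variable $\ell_n|_u=r_n|_v$, by item 2.

\emph{Item 1 for $n+1$.} Let $(n+1,p')\in N\cap K$. If it is obtained by
(K1), step $n$ is a pair step or active by Lemma~\ref{lem:prefix}, and
item 2 applies. If it is obtained by (K2) from $(n,p)\in K$, then $(n,p)$
is demanded and exposed, and holds the same symbol. Now use items 1 and 3
for $n$.
\qed
\end{proof}

\begin{lemma}\label{lem:formative}
$\FR_\tau(\Act)=\Act$.
\end{lemma}

\begin{proof}
Let $S=\FR_\tau(\Act)$. In this proof, patterns are those of $\Ps\cup S$.
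We claim that for every exposed $(n,p)\in N$:
\begin{enumerate}
\item[(a)] some pattern has type $e(n,p)$;
\item[(b)] if $(n,p)\in K$, then $t_n|_p$ reduces to an instance of a
  pattern by steps below the root.
\end{enumerate}
First observe the following, which we call $(\dagger)$. If step $n$ is
active, then $(n+1,p_n)$ is demanded and exposed, and the claim for this
occurrence implies $\ell_n\to r_n\in S$. Indeed, if $r_n$ is a variable,
this follows from (a) and Lemma~\ref{lem:types}(2). Otherwise
$(n+1,p_n)\in K$ by (K1), and (b) gives a pattern $u$ with $r_n\link u$.
Thus the claim implies the lemma.

We prove the claim by induction on the derivation of $(n,p)\in N$.
Suppose it ends with (N2), so $(n,p)\desc(n+1,p')\in N$. By
Lemma~\ref{lem:types}(3), $(n+1,p')$ is exposed and has the same expected
type. It is created if $(n,p)$ is. So both (a) and (b) follow from the
induction hypothesis.

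Suppose the derivation ends with (N1), so $p=p_nu$. If step $n$ is a pair
step or active, then its rule is in $\Ps\cup S$; in the active case this
is by the induction hypothesis and $(\dagger)$. So $\ell_n|_u$ is a
pattern. It has type $e(n,p)$ by Lemma~\ref{lem:types}(2), and $t_n|_p$
is an instance of it.

Otherwise $(n+1,p_n)\in N$ and $(n,p_n)\notin K$. As $(n,p)$ is exposed,
$p=p_n$, and (b) holds vacuously. The occurrence $(n+1,p_n)$ is exposed
by (K2) and has the same expected type, so the induction hypothesis gives
(a).
\qed
\end{proof}

\section{The Core in the Dependency Pair Framework}\label{sec:procs}

Together, the previous two sections give our main result.

\begin{theorem}\label{thm:main}
Let $(\Ps,\R,\phi)$ be a DP problem and $\pi$ an argument filtering, with
$\Core$ and $\Cs$ as in Definition~\ref{def:core}. Replacing
$(\Ps,\R,\phi)$ by $(\Ps\setminus\Ps^\succ,\R,\phi)$ is sound if some
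reduction pair
\begin{itemize}
\item decreases $\Ps^\succ$,
\item orients $\fil(\Core)\cup\Cs$, and
\item orients $\D$, unless $\fil(\Ps\cup\Core)$ is left-linear.
\end{itemize}
\end{theorem}

\begin{proof}
Take an infinite chain, minimal if $\phi=\mini$. If $\phi=\mini$ and $\R$
is finitely branching, use the minimal setting; then $\Act$ is trim by
Lemmas~\ref{lem:usable} and~\ref{lem:formative}. Otherwise use the
general setting; then $\Act=\FR(\Act)\subseteq\FR(\R)$. Either way
$\Act\subseteq\Core$, and Theorem~\ref{thm:sim} gives a
$(\fil(\Ps),\fil(\Core)\cup\Cs\cup\D)$-chain. It uses the filtered pairs
of the original chain, from the second one onwards.

If $\fil(\Ps\cup\Core)$ is left-linear, apply Lemma~\ref{lem:lift} to the
steps of the new chain one after the other, including the pair steps.
This gives a chain with the same pairs and no $\D$-steps.

In both cases we have a chain in which every step is oriented by
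$\succsim$ or $\succ$, and the steps coming from $\Ps^\succ$ by $\succ$.
By well-foundedness there are only finitely many of the latter. So a tail
of the original chain is a $(\Ps\setminus\Ps^\succ,\R)$-chain, and it is
minimal if the original chain is.
\qed
\end{proof}

The constraints for $\Ce$ and $\D$ are free for the usual reduction
pairs. For polynomial and matrix interpretations over $\mathbb N$,
interpret $\sy c$ as addition and $\bot$ as zero. For recursive path
orders and Knuth--Bendix orders, let $\bot$ be least in the precedence
and of minimal weight.

\begin{example}
By Example~\ref{ex:runcore}, only rules 2 and 3 of Example~\ref{ex:run}
have to be oriented, rather than all eight. The interpretation
$\sy{Big}^\sharp(x,y)=y$, $\sy{Cons}(x,y)=y+1$, $\sy{Upd}(y)=y$ removes
the pair.
\end{example}

In this example a non-trivial filtering would have helped as well. The
next one shows that Theorem~\ref{thm:main} is strictly stronger than
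Theorem~\ref{thm:old}, even for left-linear systems and even if we search
over all filterings and all approximations.

\begin{example}\label{ex:sep}
Let $\Ps=\{\sy F^\sharp(\sy p(\sy S(x),y))\to\sy F^\sharp(\sy g(y,x))\}$
and $\phi=\mini$, and let $\R$ consist of rules 6--8 and
\[
9.\ \ \sy g(x,y)\to\sy p(x,y)\qquad\qquad
10.\ \ \sy g(x,y)\to\sy p(\sy O,\sy{Ack}(x,y)).
\]
With the trivial filtering and the $\TCap$ link relation, all rules are
usable and $\FR(\R)=\{6,7,8,9\}$. Once rule 10 is gone, the
$\sy{Ack}$-rules are no longer usable, so $\Core=\{9\}$. The
interpretation $\sy F^\sharp(x)=x$, $\sy p(x,y)=\sy g(x,y)=x+y$,
$\sy S(x)=x+1$ removes the pair.

Suppose Theorem~\ref{thm:old} could remove the pair, for some $\pi$ and
$\Phi$ and some polynomial interpretation $[\cdot]$ with natural
coefficients. Clearly $\pi(\sy F^\sharp)=\{1\}$. Rule 9 is usable, and is
used in a formative reduction of the filtered term
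$\sy F^\sharp(\sy g(\sy S(x),y))$, so it is oriented. Let $G(x,y)$ be the
interpretation of $\sy F^\sharp(\sy p(x,y))$. Then
$G([\sy S](x),y)>G(y,x)$ for all $x,y$. Taking $y=x$ and $y=[\sy S](x)$
shows that $G$ depends on both arguments, so $\pi(\sy p)=\{1,2\}$.

Hence rules 6--8 are usable. They are used in formative reductions of the
filtered terms $\sy F^\sharp(\sy p(\sy{Ack}(\sy S(\sy O),s),y))$ for
$s\in\{\sy O,\sy S(\sy O)\}$, so they are oriented too. Let
$\bar n=\sy S^n(\sy O)$. Using the inequality for $G$ twice per step, we
get $G([\bar n],[\bar n])\ge 2n$. Therefore the value of
$\sy F^\sharp(\sy p(\sy{Ack}(\bar n,\bar n),\sy{Ack}(\bar n,\bar n)))$ is
at least the Ackermann number $A(n,n)$. But this term has depth $O(n)$,
so its value is at most doubly exponential in $n$, a contradiction.
\end{example}

\parag{Discussion}
In the minimal setting we have $\Core\subseteq\FR(\UR(\R))$. So
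$\fil(\Core)$ is always contained in the basic formative rules of
Theorem~\ref{thm:old}. Likewise, with the $\TCap$ link relation, the core
is contained in the set used in \cite[Appendix~C.5]{FK14}. Moreover, we
require $\D$ only in cases where the basic formative rules discard
nothing.

If $\fil(\Ps\cup\Core)$ is left-linear, the two results can be combined.
By \cite[Lemma~16]{FK14}, any chain can be turned into one with the same
pairs whose reductions are formative. Applying this to the $\D$-free
chain in the proof of Theorem~\ref{thm:main}, we see that it suffices to
orient $(\fil(\Core)\cup\Cs)\cap\Phi(\fil(\Ps),\fil(U))$, for any
approximation $\Phi$.

One would like to drop the condition on $\D$ altogether. This is not
possible. In Example~\ref{ex:nonlin} the core is empty and there is no
infinite $(\Ps_1,\Ce)$-chain, yet $(\Ps_1,\R_1,\mini)$ is not finite. In
fact, $\D$ captures exactly what unknown non-formative rules can do.

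\begin{theorem}\label{thm:optimal}
Let $\Ps$ and $S$ be sets of rules over $\Sigma$, and let $\pi$ be
trivial. The following are equivalent:
\begin{enumerate}
\item $(\Ps,\R,\arb)$ is finite for every $\R$, over any extension of
  $\Sigma$, such that $\FR(\R)\subseteq S$;
\item $(\Ps,S\cup\D,\arb)$ is finite;
\item some reduction pair decreases all of $\Ps$ and orients $S\cup\D$.
\end{enumerate}
If $S$ is finitely branching and $S\cup\Ce\cup\D$ is terminating, the
equivalence also holds with $S\cup\Ce\cup\D$ in (2) and (3), when (1)
ranges over the problems $(\Ps,\R,\mini)$ with $\R$ finitely branching
and $\Core\subseteq S$.
\end{theorem}

\begin{proof}
The equivalence of (2) and (3) is standard~\cite{AG00}. Given (2), let
$\succsim$ be $\to^*_{S\cup\D}$, and let $\succ$ be the transitive closure
of a root step with $\Ps$ followed by $\succsim$.

To derive (2) from (1), take $\R=S\cup\D$. No pattern has root $\bot$, so
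$\FR(\R)\subseteq S$.

To derive (1) from (2), take an infinite $(\Ps,\R)$-chain. By
Theorem~\ref{thm:sim} and Lemma~\ref{lem:formative} there is an infinite
$(\Ps,S\cup\D')$-chain, where $\D'$ is $\D$ for the extended signature.
Replace each maximal subterm whose root is not in $\Sigma$ by $\bot$.
Pair steps remain, and every other step either vanishes or becomes a step
with $S\cup\D$. This contradicts (2).

For the last claim, take $\R=S\cup\Ce\cup\D$ to derive (2) from (1). It
is finitely branching and all its chains are minimal. Its core is
contained in $S$, as no call has root $\sy c$ and no pattern has root
$\bot$. For the converse, argue as before in the minimal setting, using
Lemma~\ref{lem:usable} as well, and keep the $\sy c$-symbols of the
encoding during the replacement.
\qed
\end{proof}

\section{Handling the Minimality Problem}\label{sec:min}

Formative rules can also be used to delete rules for good. The processor
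of \cite[Theorem~17]{FK14} replaces $\R$ by its formative rules, but has
to reset the flag to $\arb$, and an example in \cite[Section~4]{FK14}
shows that keeping $\mini$ would be unsound. Adding $\D$ repairs this.
Throughout this section $\pi$ is trivial and we use the general setting,
also for minimal chains.

\begin{theorem}\label{thm:keepmin}
The processor is sound which maps $(\Ps,\R,\phi)$ to
$\{(\Ps,\FR(\R)\cup\D,\phi)\}$ if $\FR(\R)$ is left-linear, and to
$\{(\Ps,\FR(\R)\cup\D,\arb)\}$ otherwise.
\end{theorem}

\begin{proof}
Let $S=\FR(\R)$. By Theorem~\ref{thm:sim} and Lemma~\ref{lem:formative},
an infinite $(\Ps,\R)$-chain gives an infinite $(\Ps,S\cup\D)$-chain. Let
the former be minimal and $S$ left-linear. As $\I$ is not used in the
general setting, $r_n\theta_n\sqsubseteq r_n\sigma_n$ for each pair step
$n$. Now $\to_\D$ is terminating, so an infinite $(S\cup\D)$-reduction
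from $r_n\theta_n$ would contain infinitely many $S$-steps. By
Lemma~\ref{lem:lift} it would lift to an infinite $S$-reduction from
$r_n\sigma_n$, which is impossible. So the new chain is minimal.
\qed
\end{proof}

The pairs and the deleted rules need not be left-linear here. It is
natural to ask whether a better choice of extra rules would remove the
remaining condition. No fixed choice does.

\begin{theorem}\label{thm:nofixed}
Let $\Sigma=\{\sy a,\sy b,\sy g,\sy G^\sharp\}$ as in
Example~\ref{ex:nonlin}. There is no set of rules $\X$, over any
extension of $\Sigma$, such that mapping $(\Ps,\R,\mini)$ to
$\{(\Ps,\FR(\R)\cup\X,\mini)\}$ is sound for all DP problems over
$\Sigma$.
\end{theorem}

\begin{proof}
Suppose there is one, and let $s=\sy G^\sharp(\sy g(\sy a,\sy b))$. The
problem $(\Ps_1,\R_1,\mini)$ is not finite and $\FR(\R_1)=\emptyset$. So
there is an infinite $(\Ps_1,\X)$-chain, and hence
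$s\to_\X^*\sy G^\sharp(\sy g(t,t))$ for some $t$.

Now let $\Ps_2=\{\sy G^\sharp(\sy g(x,y))\to s\}$ and
$\R_2=\{\sy g(x,x)\to\sy g(\sy a,\sy b)\}$. The term $s$ is an
$\R_2$-normal form and an instance of the left-hand side of the pair, so
$(\Ps_2,\R_2,\mini)$ is not finite. We have $\FR(\R_2)=\R_2$, and
$s\to_\X^*\sy G^\sharp(\sy g(t,t))\to_{\R_2}s$. Thus $s$ is not
terminating under $\R_2\cup\X$, and $(\Ps_2,\R_2\cup\X,\mini)$ is finite.
This contradicts soundness.
\qed
\end{proof}

The trouble is that $\D$ makes too many terms equal. If the extra rules
may depend on $\R$, we can move unneeded subterms to a copy of the
signature instead of deleting them. The \emph{shadow symbols} are a fresh
copy $f'$ of each $f\in\Sigma$, and a fresh unary symbol $\sy{box}$ from
each sort to itself. Let $t'$ be $t$ with all function symbols primed.
The set $\X_\R$ consists of:
\begin{itemize}
\item the \emph{priming rules} $f(\vec x)\to f'(\vec x)$ for
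  $f\in\Sigma$;
\item $\ell'\to r'$ for each non-collapsing rule $\ell\to r\in\R$;
\item $\ell'[x:=h(\vec y)]\to h(\vec y)$ for each collapsing rule
  $\ell\to x\in\R$ and each shadow symbol $h$ with the sort of $x$, where
  $\vec y$ is fresh.
\end{itemize}

\begin{theorem}\label{thm:shadow}
The processor which maps $(\Ps,\R,\phi)$ to
$\{(\Ps,\FR(\R)\cup\X_\R,\phi)\}$ is sound. Moreover, for $\Ps=\DP(\R)$,
the system $\R$ is non-terminating iff there is an infinite minimal
$(\Ps,\FR(\R)\cup\X_\R)$-chain.
\end{theorem}

\begin{proof}
Let $Q=\FR(\R)\cup\X_\R$, and take an infinite $(\Ps,\R)$-chain. For a
set $A$ of positions, let $t^A$ be obtained from $t$ by priming the
symbols at positions outside $A$ and replacing each variable $z$ by
$\sy{box}(z)$. If $A\supseteq A'$, then $t^A$ reduces to $t^{A'}$ by
priming steps. We simulate step $n$ by a reduction from $t_n^{N_n}$ to
$t_{n+1}^{N_{n+1}}$. Let $O=\{q\in N_{n+1}\mid p_n\not\le q\}$, so that
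$O\subseteq N_n$ by (N2).

Suppose step $n$ is a pair step or active. Its rule is then in
$\Ps\cup\FR(\R)$ by Lemma~\ref{lem:formative}. With $A_x$ as in
Lemma~\ref{lem:rule}, put $\delta_n(x)=\sigma_n(x)^{A_x}$. Let $A$
consist of $O$, the positions $p_nu$ with $u$ a function position of
$\ell_n$, and the positions $p_nuw$ with $\ell_n|_u=x$ and $w\in A_x$.
Then $A\subseteq N_n$ by (N1) and (N2), and $t_n^A$ has the subterm
$\ell_n\delta_n$ at $p_n$. Rewriting it to $r_n\delta_n$ gives
$t_{n+1}^{A'}$ for some $A'\supseteq N_{n+1}$, and priming steps complete
the simulation.

Otherwise $(n+1,p_n)\notin N$, so $N_{n+1}=O$ by Lemma~\ref{lem:prefix}.
The term $t_n^O$ has the subterm $(\ell_n\sigma_n)^\emptyset$ at $p_n$. A
rule of $\X_\R$ rewrites it to $(r_n\sigma_n)^\emptyset$, giving
$t_{n+1}^O$. So the substitutions $\delta_n$ of the pair steps define an
infinite $(\Ps,Q)$-chain.

Erasing all primes and boxes turns each $Q$-step into an $\R$-step,
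except for priming steps, which vanish. Priming steps alone terminate.
Hence a term is terminating under $Q$ if its erasure is terminating under
$\R$. As $r_n\delta_n$ erases to $r_n\sigma_n$, the new chain is minimal
if the old one is. This proves soundness, and one direction of the
equivalence. For the other, erasure turns any infinite $(\Ps,Q)$-chain
into an infinite $(\Ps,\R)$-chain.
\qed
\end{proof}

The second claim is a counterpart of \cite[Theorem~14]{FK14} with no
linearity clause. Of course, $\X_\R$ does not make the problem smaller.
But all its right-hand sides have a shadow symbol at the root. So any
reduction pair that orients $\D$ extends to one that orients $\X_\R$:
compare terms after replacing their shadow-rooted subterms by $\bot$.

\section{The Core for Innermost Termination}\label{sec:inner}

In an \emph{innermost} chain, each $\ell_i\gamma_i$ is an $\R$-normal
form, and every $\R$-step contracts a redex whose proper subterms are
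normal forms~\cite{GTSF06}. For such chains we need neither minimality
nor finite branching nor $\Ce$. This gives the following version of
\cite[Theorem~28]{FK14}.

\begin{theorem}\label{thm:inner}
Let $S$ be the greatest trim subset of $\R$. Suppose a reduction pair
decreases $\Ps^\succ$, orients $\fil(S)$, and orients $\D$ unless
$\fil(\Ps\cup S)$ is left-linear. Then no infinite innermost
$(\Ps,\R)$-chain uses $\Ps^\succ$ infinitely often.
\end{theorem}

\begin{proof}
Let $K$ be the least set satisfying (K1) and (K2), and $\Cs=\emptyset$.
Let $T$ be the set of normal forms, and let $\I(t)$ be $\fil(t)$ with all
variables replaced by $\bot$. Then (I1) holds with equality and (I2) is
vacuous. The proofs for the minimal setting use nothing else about the
chain except (I0), so it remains to show that $t_n|_q$ is normal for
every occurrence $(n,q)\notin K$.

This holds for $n=0$, as $t_0$ is normal. Let $(n+1,q)\notin K$. If
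$p_n\not\le q$, then $(n,q)\notin K$ by (K2). So $t_n|_q$ is normal, and
step $n$ does not change it. If $p_n\le q$, then either step $n$ is a
pair step, or $t_n|_{p_n}$ is reducible and hence $(n,p_n)\in K$. By
(K1), $t_{n+1}|_q$ must then be a subterm of some $\sigma_n(x)$, which is
normal. Now proceed as for Theorem~\ref{thm:main}.
\qed
\end{proof}

\section{Conclusions}\label{sec:concl}

We have seen that formative rules do not depend on left-linearity, as
long as the reduction pair has a least element, and that this proviso
cannot be weakened in general. Usable and formative rules turn out to
approximate two mirrored conditions on the steps of a single chain. For
that reason they can be iterated, and combined with sort inference. We
have also shown how minimality can be kept, and that for arbitrary
systems this takes extra rules which depend on the system.

\parag{Related Work}
The closest work is~\cite{FK14}, from which we take the setting and the
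definition of $\FR$ up to its linearity clause. For non-left-linear
rules, Fuhs and Kop suggest renaming variables apart; our approach leaves
the rules as they are. Their split-formative rules
\cite[Section~5]{FK14} treat collapsing rules by composing them with
other rules. That technique orients rules outside $\R$, and we do not
claim to subsume it. Their use of inferred sorts rests on the persistence
of innermost termination~\cite{FGPSS11}, which we do not need.

The tools in our proofs have a long history. The encoding $\I$ goes back
to Gramlich~\cite{Gra94} and Urbain~\cite{Urb04}, and we use it in the
form of~\cite{GTSF06,HM07}. Tracing symbols backwards through a reduction
and cutting away the rest is familiar from needed
reduction~\cite{HL91}, from origin tracking~\cite{BKV00} and from the
dynamic slices of Field and Tip~\cite{FT94}. Origins are also traced in
the relative DP framework of~\cite{KVG24}. What we add is to trace an
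infinite chain in both directions at once, and to turn the result into
constraints for a reduction pair.

\parag{Future Work}
We have not implemented the core, so its effect on benchmarks remains to
be measured. Theorem~\ref{thm:optimal} concerns the extra rules $\Ce$ and
$\D$, and does not say that the core is the least sufficient set of
rules. Indeed, Theorem~\ref{thm:sim} justifies any approximation of
$\Act$, for instance one based on tree automata. It would also be
interesting to know whether cutting can replace postponement in
higher-order rewriting.

\end{document}
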